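\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\e}{\epsilon}

\title[Accumulation of secants]{Accumulation of secants at arbitrary absolutely isolated singularities in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Consider an orbit of a real analytic vector field in dimension three that tends to an absolutely isolated singularity. We prove, with no genericity condition, that its secants accumulate on a point, a periodic orbit or a finite poly-cycle. The poly-cycle is followed periodically, each edge once per turn. It need not become a circle after blow-ups.

\section{Introduction}
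Let $\xi$ be a real analytic vector field near the origin of $\mathbb R^3$ and let $\gamma$ be a non-constant orbit with $\gamma(t)\to0$ as $t\to+\infty$. The infinitesimal Poincar\'e-Bendixson problem, posed by Alonso-Gonz\'alez, Cano and Rosas \cite{ACR} after \cite{CMS}, asks for the shape of the set $\Sec(\gamma)\subset\mathbb S^2$ of limit values of $\gamma(t)/\|\gamma(t)\|$. This is the $\omega$-limit set of $\gamma$ after one polar blow-up. For gradients it is a point \cite{KMP}.

An isolated singularity is {\em absolutely isolated} \cite{CCS} if no finite sequence of blow-ups of singular points produces a non-isolated singular point or a non-invariant exceptional component. It is proved in \cite{ACR} that the limit set then becomes a point or a topological circle after further blow-ups, provided that the reduction of singularities is generic. This means that all singular points are hyperbolic, that there are no saddle connections off the skeleton of the divisor, and that there are no infinitesimal saddle connections. Without these conditions, \cite{ACR} gives a graph, perhaps with infinitely many edges, among whose cycles $\gamma$ might switch forever.

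We remove the three conditions. A {\em poly-cycle} is a finite chain $p_0,\sigma_1,p_1,\dots,\sigma_n,p_n=p_0$, where the $\sigma_i$ are pairwise distinct orbits and $\sigma_i$ goes from the singular point $p_{i-1}$ to $p_i$. Vertices may be repeated. An orbit {\em follows} the poly-cycle if it accumulates exactly on it and eventually meets small transversals to $\sigma_1,\dots,\sigma_n$ in this cyclic order.

\begin{theorem}\label{th:absi}
If the origin is an absolutely isolated singularity of $\xi$, then $\Sec(\gamma)$ is one of the following:
\begin{enumerate}
\item A point.
\item A periodic orbit.
\item A poly-cycle followed by $\gamma$.
\end{enumerate}
The same holds after any finite number of further blow-ups of singular points.
\end{theorem}

In particular, the graph is finite and each vertex has as many arriving as departing edges. Theorem \ref{th:absi} is deduced from our main result.

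\begin{theorem}\label{th:main}
Let $\mathcal L$ be an oriented line foliation with isolated singularities on a real analytic three-manifold with corners $M$, with $\partial M$ homeomorphic to $\mathbb S^2$. Let $\gamma$ be an orbit in $M\setminus\partial M$ with $\emptyset\ne\omega(\gamma)\subset\partial M$. Assume that each singular point in $\omega(\gamma)$ with real spectrum is hyperbolic or has eigenvalues $0,\lambda_1,\lambda_2$ with $\lambda_1/\lambda_2$ irrational. Then $\omega(\gamma)$ is a point, a periodic orbit or a poly-cycle followed by $\gamma$. If the vertices are hyperbolic, each one occurs at most twice per turn.
\end{theorem}

Repeated vertices cannot be avoided. In the hyperbolic case, the first part of the next result completes the list of topological types.

\begin{theorem}\label{th:ex}
{\rm (a)} Up to a homeomorphism of $\mathbb S^2$, every finite connected graph in $\mathbb S^2$ with all vertices of degree four occurs as $\omega(\gamma)$ in Theorem \ref{th:main}, with hyperbolic vertices.

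{\rm (b)} There is a polynomial vector field with an absolutely isolated singularity, and an orbit $\gamma$, such that $\Sec(\gamma)$ is a figure eight and the limit set keeps a vertex of degree four after any finite sequence of blow-ups of singular points.
\end{theorem}

As in \cite{ACR}, we confine $\gamma$ by traps made of a wall and a door. To build them without genericity, we must know that a curve carried through a chain of saddles and saddle-nodes does not oscillate. This question is of the same nature as Dulac's problem \cite{Eca,Ily} (see also \cite{Yeu}), and Sections \ref{sec:scales}--\ref{sec:trans} answer it.

The method there descends from Ilyashenko's functional cochains and from Speissegger's tower of quasianalytic fields \cite{Spe}. We also borrow the transbases of \cite{vdH} and the use of functions holomorphic up to exponentially small errors \cite{BV,MR}. The closest work is the separation theorem of \cite{OAI}, which treats planar problems by means of lateral expansions on the fringes of nested domains and weighted Cauchy corrections. We give a one-variable version of that scheme, with its own definitions and complete proofs. No theorem of these works is used.

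We do not settle the problem for arbitrary analytic vector fields. For them, Belotto \cite{Bel} has realized many semialgebraic curves as $\Sec(\gamma)$, including graphs with free ends, so Theorem \ref{th:absi} does not extend as it stands.

\section{Reduced singularities in manifolds with corners}
We use the language of \cite{ACR}. The foliation $\mathcal L$ is given locally, up to positive factors, by analytic vector fields tangent to the components of $\partial M$. Blow-ups are polar, so $\partial M$ remains a sphere. We quote two results.
\begin{enumerate}
\item[(R1)] After finitely many blow-ups of singular points, an absolutely isolated singularity gives only singular points with non-nilpotent linear part (\cite{CCS}; see \cite[Section 1]{ACR} for the real case).
\item[(R2)] Suppose that $\mathcal L$ has isolated singularities and that $\omega(\gamma)\subset\partial M$ is neither a point nor a periodic orbit. Then $\omega(\gamma)$ is a connected union of finitely many singular points, the {\em vertices}, and of orbits joining them, the {\em edges}. Each edge lies in a cycle \cite[Proposition 2]{ACR}.
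\end{enumerate}

\begin{lemma}\label{l:spec}
An absolutely isolated singularity with real eigenvalues, not all zero, is hyperbolic or has eigenvalues $0,\lambda_1,\lambda_2$ with $\lambda_1/\lambda_2$ irrational.
\end{lemma}
\begin{proof}
A non-zero linear part cannot have an eigenspace of dimension two or three, since a blow-up would give a singular curve or a non-invariant divisor. The divisor carries the projectivized linear field. At the eigendirection of $\mu_1$, the eigenvalues $(\mu_1,\mu_2,\mu_3)$ become $(\mu_1,\mu_2-\mu_1,\mu_3-\mu_1)$.

Suppose that the $\mu_i$ are distinct with commensurable differences, $\mu_1$ being the least. The divisor then has a linear diagonal node with commensurable eigenvalues. By Euclid's algorithm, further blow-ups give a radial node in its strict transform, hence a forbidden eigenspace. This excludes distinct $0,\lambda_1,\lambda_2$ with rational ratio. Finally, $(0,\lambda,\lambda)$ leads to $(\lambda,0,-\lambda)$, and $(0,0,\lambda)$ leads to $(\lambda,-\lambda,-\lambda)$ and then to $(-\lambda,0,2\lambda)$.
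\end{proof}

{\bf Assumption.} Until the end of the proof of Theorem \ref{th:main}, $\mathcal L$ and $\gamma$ are as in that theorem, and $\omega(\gamma)$ is neither a point nor a periodic orbit. By (R2), each vertex has an arriving and a departing edge.

\begin{lemma}\label{l:prep}
After finitely many blow-ups, each vertex has coordinates $(u,y_1,y_2)$ in which $M$ is given by $u\ge0$ and possibly some of the conditions $y_i\geq0$, and $\mathcal L$ is given, up to orientation, by an analytic system
\begin{equation}\label{eq:sys}
dy/ds=\Lambda(u)y+g(u,y),\qquad \Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2),\quad\lambda_i=\Lambda_i(0),
\end{equation}
of one of the following types.
\begin{enumerate}
\item[(H)] $du/ds=-u$, $\Lambda$ is constant, $\lambda_1<0<\lambda_2$, $g=O(|u|+|y|^2)$, and $g_2$ has no linear term.
\item[(S)] $du/ds=-u^{k+1}/k$ with $k\ge1$, $g=O(u^{2k})$ for $|y_i|\le5$, $\lambda_1/\lambda_2\notin\mathbb Q$, and $\lambda_1<0<\lambda_2$.
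\item[(N)] As in {\rm (S)}, but $\lambda_1,\lambda_2>0$, and one of the planes $y_i=0$ bounds $M$.
\end{enumerate}
\end{lemma}
Accordingly, we write $u=e^{-s}$ or $u=s^{-1/k}$ when $u\neq0$.
\begin{proof}
A vertex with non-real eigenvalues would be a center or a focus in a single component of $\partial M$, so it could not have both kinds of edges. A hyperbolic vertex is a saddle. Orient the flow so that its unstable variety is a curve. This curve contains part of an edge, so it lies in a component $u=0$ of $\partial M$. Division by a unit and a linear change give (H).

At the other vertices there is a formal center curve. The field does not vanish identically on it, since otherwise $M$ would contain a curve of singular points. Let $k+1$ be its order there and let $m=3k+1$. Choose coordinates in which the curve agrees with the $u$-axis up to order $2m$ and the part of $\dot y$ linear in $y$ is diagonal modulo $u^m$. We can keep as planes $y_i=0$ the components of $\partial M$ that contain the curve.

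Blow up $m$ times at the points of this axis. The new singular points off the axis have eigenvalues $(\lambda_i,-\lambda_i,\lambda_j-\lambda_i)$ and are hyperbolic. On the axis, the substitution $y\mapsto u^my$ and division by a unit give $du/ds=-u^{k+1}/k$ and $g=O(u^{2k})$. If both $\lambda_i$ are now negative, the point is an attractor or a repeller in $M$, hence not a vertex. If both are positive, just one orbit tends to the point as $s\to+\infty$, and $u>0$ on it. At a vertex this orbit is an edge, so it lies in a boundary plane $y_i=0$.
\end{proof}

\section{Scales and lateral expansions}\label{sec:scales}
We consider real germs at $t=+\infty$. We write $f\prec g$ for $f=o(g)$, $f\preceq g$ for $f=O(g)$, and $f\asymp g$ for $f\preceq g\preceq f$. The letters $C,R$ denote large constants and $\e$ a small positive one.

A {\em scale} is a list $X_1\prec\dots\prec X_n$ of positive germs, with $n\geq3$, such that $X_1$ is $t$ or an iterated logarithm of $t$, $X_2=e^{X_1}$, $X_3=e^{X_2}$, and $X_{j+1}\in K_j$. The field $K_j$, defined below, depends only on $X_1,\dots,X_j$. Put $X_0=\log X_1$. A {\em monomial of level $j$} is a germ $\exp(a_1X_1+\dots+a_jX_j)$ with real $a_i$.

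The whole section is an induction on $j$. At level $j$ we use the complex variable $z=X_j$ in $\Pi_j=\{\Re z>0,\ |z|>R\}$, and we put $\theta_i=\arg X_i$. We assume the results of this section at lower levels, together with the following property, which is clear when $X_{j-1}=\log X_j$.
\begin{quote}
(P$_j$) The germ $X_{j-1}$ extends holomorphically to $\Pi_j$, and $\theta_{j-1}$ lies between $0$ and $\theta_j$. As $z\to\infty$,
$$X_{j-1}/X_j\to0,\quad dX_{j-1}/dX_j\to0,\quad\log|X_j|=O(\Re X_{j-1}).$$
If $j\ge2$, the point $X_{j-1}$ eventually lies in each $D_{j-1}(C)$.
\end{quote}
Here the {\em domains} and their two {\em fringes} are
\begin{align*}
D_j(C)&=\{z\in\Pi_j:\ |z|>C,\ \Re X_j>C\Re X_{j-1}\},\\
F_j^\pm(C)&=\{z\in D_j(C):\ \pm\Im z>0,\ C\cos\theta_j<\cos\theta_{j-1}\}.
\end{align*}
An estimate or a limit holds {\em in $D_j$} if it holds as $z\to\infty$ in some $D_j(C)$, and likewise for $F_j^\pm$. By (P$_j$), functions on $D_{j-1}$ may be viewed as functions on $\Pi_j$, and a monomial $m\prec1$ tends to $0$ in $D_j$. Far out, a unit disc centered in $D_j(2C)$ or $F_j^\pm(2C)$ lies in $D_j(C)$ or $F_j^\pm(C)$, and each monomial varies on it by a bounded factor.

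Our functions may depend holomorphically on a parameter $w$ in a small polydisc. All estimates and limits are uniform in $w$. The admissible functions of level $0$ are the bounded holomorphic functions of $w$.

\begin{definition}
Let $Y\succ X_j$ be a monomial of level $j$. A function $f(z,w)$ on $D_j$ is {\em admissible of level $j$ and precision $Y$} if:
\begin{enumerate}
\item[(A1)] $f=O(e^{C\Re X_j})$ in $D_j$, for some $C$.
\item[(A2)] For some $\e>0$, on each disc $|z-z_0|<\e$ with $z_0$ in $D_j$, the function $f$ is within $O(e^{-\e|Y(z_0)|})$ of a holomorphic function of $(z,w)$.
\item[(A3)] $f$ is {\em expandable} in both fringes. That is, for each sign and each $N$ there is a finite sum, with real exponents $\nu$, such that
\begin{equation}\label{eq:exp}
f=\sum_\nu f_\nu^\pm e^{-\nu X_j}+O(e^{-N\Re X_j})\quad\text{in }F_j^\pm .
\end{equation}
The $f^\pm_\nu$ are admissible of level $j-1$ and precision $X_j$, on the same polydisc as $f$.
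\end{enumerate}
We call $f$ {\em exact} if moreover it is holomorphic. The real germs defined by exact functions without parameters form $K_j$.
\end{definition}

Precision $X_j$ means precision $m$, where $m$ is the monomial with $m\asymp X_j$ given by Lemma \ref{l:lead} at level $j-1$. The sum and the fringe in \eqref{eq:exp} may depend on $N$. Since $\cos\theta_j<1/C$ in $F_j^\pm(C)$, an error $O(e^{-\e|X_j|})$ does not affect expandability. A function of level $j-1$ that is exact, or has precision $Y\succ X_j$, has the same property at level $j$. We call $f$ {\em flat} if $f=O(e^{-NX_j})$ on the real axis for every $N$. At level $0$, flat means zero.

A partition of unity turns (A2) into a smooth function $\tilde f$ with
\begin{equation}\label{eq:dbar}
|\tilde f-f|+|\bar\partial\tilde f|=O(e^{-\e|Y|})\quad\text{in }D_j .
\end{equation}
The Cauchy transform $U$ of $\bar\partial\tilde f$, extended by zero, tends to $0$ at infinity, and $\tilde f-U$ is holomorphic.

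\begin{lemma}\label{l:lind}
Let $f$ satisfy {\rm (A1)}, and {\rm (A2)} with $X_j$ in place of $Y$. If $f$ has finite limits $c^\pm(w)$ in $F_j^\pm$, then $c^+=c^-$ and $f$ has this limit in $D_j$.
\end{lemma}
\begin{proof}
Replacing $f$ by $\tilde f-U$, assume that $f$ is holomorphic. Fix $C$ for which the hypotheses hold, and let
$$Q=\{z\in\Pi_j:\ |z|>R,\ 2C\cos\theta_j>\cos\theta_{j-1}\}.$$
For large $R$ we have $\overline Q\subset D_j(C)$. Outside a compact set, $\partial Q$ lies in $F_j^+(C)\cup F_j^-(C)$, and $Q$ and these fringes cover $D_j(C)$.

Put $V=X_j(X_j/X_{j-1})^{1/(2\pi C)}$. In $Q$ we have
$$|\theta_j-\theta_{j-1}|\le\pi/2-|\theta_{j-1}|\le\pi C\cos\theta_j .$$
Hence $\cos\arg V\ge\frac12\cos\theta_j$, and $\Re V/\Re X_j\to+\infty$. Let $h$ be holomorphic and satisfy (A1). The maximum principle for $he^{-\e V}$, with $\e\to0$, gives $\sup_Q|h|\le\sup_{\partial Q}|h|$.

Take $h=(f-c^+)(f-c^-)z/(z+L)$ and let $L\to+\infty$. We find that $(f-c^+)(f-c^-)\to0$ in $\overline Q$. Every large circle contains an arc in $\overline Q$ that joins the two fringes. So $c^+=c^-$, and the lemma follows.
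\end{proof}

We shall use the coordinate
\begin{equation}\label{eq:Z}
Z=X_j-CX_{j-1}.
\end{equation}
Since $dZ/dz\to1$, it is injective and proper on $\{\Re z\ge R\}$ for large $R$. On the boundary line we have $\Re Z<R$, so the image contains $\{\Re Z\ge R\}$. This half-plane corresponds to a subset of $D_j(C)$ that contains some $D_j(C')$, in which $\cos\arg Z\asymp\cos\theta_j$.

\begin{lemma}\label{l:lead}
An admissible function $f$ is either flat, or there is a monomial $m$ such that $f/m$ has a limit $c(w)\not\equiv0$ in $D_j$. An exact flat function is zero. In particular, an exact function that is bounded on the real axis has a limit in $D_j$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:flat} at level $j-1$, we may delete the flat coefficients from \eqref{eq:exp}. Apply the present lemma at level $j-1$ to the first remaining coefficient. In each fringe, either $f=O(e^{-N\Re X_j})$ for all $N$, or $f/m^\pm\to c^\pm\not\equiv0$ for a monomial $m^\pm$.

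If the first case holds on both sides, Lemma \ref{l:lind} applied to $fe^{NX_j}$ shows that $f$ is flat. Otherwise apply it to $f/m$, where $m$ is the largest of the monomials obtained. If $f$ is exact and flat, then $fe^{-CX_j}$ is bounded, holomorphic and flat on the half-plane of \eqref{eq:Z}, so it vanishes.
\end{proof}

The first paragraph of the proof gives one more fact. Suppose that $f$ is expandable and has a limit $c$ in one fringe. Then, for $N>0$, the sum \eqref{eq:exp} may be taken with $\nu\ge0$ only, and with $f_0\to c$ in $D_{j-1}$.

\begin{lemma}\label{l:calc}
Admissible functions of a given level and precision are stable under the following operations.
\begin{enumerate}
\item Sums, products and derivatives in the parameters.
\item Substitution $f(z,g(z,v))$, if $g$ has a limit $c(v)$ that sends the center of its polydisc to the center of the polydisc of $f$.
\item Solving a system $f(z,v,w)=0$ for $w$ near $(v^0,w^0)$, if $f$ has a limit $c$ with $c(v^0,w^0)=0$ and $\partial_wc(v^0,w^0)$ invertible.
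\end{enumerate}
The same holds for exact functions, and for functions expandable in one fringe. The new polydisc depends only on the old ones and on the limits. Moreover, $K_j$ is a field closed under $d/dX_j$.
\end{lemma}
\begin{proof}
Conditions (A1) and (A2) follow from Cauchy's estimates and the ordinary implicit function theorem, because $|Y/X_j|\to\infty$ in $D_j$. Condition (A3) is clear in (1).

In (2) we have $g-g_0=O(e^{-\e\Re X_j})$ in a fringe, with $g_0\to c$. Expand each $f_\nu(z,g)$ by Taylor's formula at $g_0$, to a high order, and insert the expansion of $g-g_0$. The coefficients $\partial_w^\alpha f_\nu(z,g_0)$ are admissible by induction.

In (3), let $w_0(z,v)$ be the solution of $f_0=0$, admissible by induction, and put
$$w_{p+1}=w_p-\partial_wf_0(z,v,w_0)^{-1}f(z,v,w_p).$$
The $w_p$ have a common limit and are expandable by (2). Since $f-f_0=O(e^{-\e\Re X_j})$, the function $w_p$ is within $O(e^{-\e p\Re X_j})$ of the true solution.

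Lemma \ref{l:lead} and (2) show that $K_j$ is a field. For admissible $f$, define $f'(z_0)$ as the derivative at $z_0$ of the holomorphic function in (A2). By Cauchy's estimates, $f'$ satisfies (A1) and (A2), and \eqref{eq:exp} may be differentiated. The new coefficients are $f_\nu'\,dX_{j-1}/dX_j-\nu f_\nu$. They are admissible by induction, since $f'_\nu=0$ if $j=1$, and $dX_{j-1}/dX_j\in K_{j-1}$ if $j\geq2$.
\end{proof}

Thus every element of $K_j$ eventually has constant sign and is monotone. Its limit on the real axis, finite or not, is also its limit in $D_j$. Two lemmas remain to close the induction. In them, $Y=X_{j+1}$.

\begin{lemma}\label{l:geom}
Property {\rm (P$_{j+1}$)} holds.
\end{lemma}
\begin{proof}
We may assume $j\ge3$, so that $z,X_{j-1}\in K_j$. Let $\zeta=\log Y$. The derivation $\delta=d/d\zeta$ preserves $K_j$. For large real $\zeta_0$, continue $z(\zeta)$ along $\zeta=\zeta_0+i\theta$, $0\le\theta<\pi/2$, as long as $z$ stays in a fixed $D_j(C)$ with $C$ large.

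Let $h$ be $z$ or $Y/z$, and put $\kappa_h=\delta h/h$. On the real axis $\kappa_h$ is positive, bounded and not integrable in $\zeta$. So the limit of $\delta\kappa_h/\kappa_h$ must be $0$. As $\kappa_z$ is bounded in $D_j$, we have $|z|\asymp z(\zeta_0)$ on the path. Integrating along it, we get, as $\zeta_0\to\infty$,
$$\kappa_h(\zeta)\sim\kappa_h(\zeta_0),\qquad\arg h\sim\kappa_h(\zeta_0)\,\theta .$$
Therefore $0\le\arg z\le\theta$ and $\theta-\arg z\sim\kappa_{Y/z}(\zeta_0)\,\theta$.

The germ $\rho=X_{j-1}/z$ tends to $0$, so $\delta\rho$ is integrable and the limit of $\delta\rho/\kappa_{Y/z}$ is $0$. Hence $\Im\rho=o(\theta-\arg z)$. For every fixed $C'$ this gives
$$\arg(z-C'X_{j-1})=\arg z+o(\theta-\arg z)\in(-\pi/2,\pi/2).$$
So for large $\zeta_0$ the path lies in $D_j(C')$. Taking $C'=2C$, we see that the continuation never stops. Negative $\theta$ is symmetric. Finally, $z/Y\to0$, $dz/dY\to0$ and $\log|Y|=O(\Re z)$ hold in $D_j$.
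\end{proof}

\begin{lemma}\label{l:flat}
A flat admissible function $f$ of level $j$ and precision $Y$ satisfies
\begin{equation}\label{eq:flat}
f=O\big(\exp(-\e|Y|\cos\theta_j)\big)
\end{equation}
in $\Pi_{j+1}$. Consequently $f=O(e^{-N\Re Y})$ in $F^\pm_{j+1}$ for every $N$.
\end{lemma}
\begin{proof}
The last assertion holds because $|Y|\cos\theta_j>C\Re Y$ in $F_{j+1}^\pm(C)$.

Let $Z$ be the coordinate \eqref{eq:Z} or $z^2$. Suppose that $f$ is bounded on $\{\Re Z\ge R\}$ and is $O(e^{-NZ})$ on the real axis for all $N$. Consider a family of holomorphic weights $W$, each of them $O(|Z|)$. Assume that $\Re W\le\e_1|Y|$ everywhere, with $\e_1$ small, and that $\Re W$ is uniformly bounded above on the boundary line. We claim that
\begin{equation}\label{eq:weight}
|f|\le Ce^{-\Re W},\quad\text{with $C$ independent of $W$.}
\end{equation}
Indeed, by \eqref{eq:dbar} the Cauchy transform of $\bar\partial(\tilde fe^W)$ is bounded independently of $W$. Subtract it from $\tilde fe^W$. The result is holomorphic, of exponential type, and bounded on the real axis and on the boundary line. By the Phragm\'en-Lindel\"of principle in the two quadrants it is bounded, hence bounded by its supremum on the line. This proves \eqref{eq:weight}.

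{\em First case: $Y\preceq z^N$ for some $N$.} Use \eqref{eq:Z}, and replace $f$ by $fe^{-CX_j}$, which does not affect \eqref{eq:flat}. The function $d\log Y/d\log Z$ is bounded. So $|Y(Z)|\asymp Y(|Z|)$ and $Y(2r)\asymp Y(r)$, where $Y$ is read as a function of $Z$. Also $Y(r)/r$ increases. The weights
$$W=\e\,\frac{Y(r)}r\Big(Z-R-\frac{r^2}Z\Big)$$
have $\Re W\le0$ on the boundary and for $|Z|\le r$, and $\Re W\le\e Y(|Z|)$ elsewhere. At a given point $Z$ take $r=|Z|/2$. Then \eqref{eq:weight} gives \eqref{eq:flat}, even in $D_j$.

{\em Second case: $Y\succ z^N$ for all $N$.} The first case applies with $z^3$ in place of $Y$, so we may use $Z=z^2$. Let $q=d\log Y/dZ$, which is $1/(2z)$ if $j\le2$ and lies in $K_j$ otherwise. We have $Z^{-1}\prec q\preceq Z^{-1/2}$, so $d\log q/d\log Z$ tends to some $-\rho$ with $\frac12\le\rho\le1$. Integration along circles gives $\arg q=-(\rho+o(1))\arg Z$. Thus $\Im q\le0$ when $\Im Z\ge0$, and it follows that $|Y(Z)|\ge Y(\Re Z)$.

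Since $Y$ is convex on the real axis, the tangent lines
$$W=\e Y(r)\big(1+q(r)(Z-r)\big)$$
are allowed as weights. At a point of $\Pi_{j+1}$, choose $r$ with $Y(r)=|Y|$. With $\zeta=\log Y$ we have $dZ/d\zeta=1/q$ and $d\log q/d\zeta\to0$. So $q(r)(Z-r)=i\theta_{j+1}+o(1)$, and $\Re W\sim\e|Y|$ at that point. Again \eqref{eq:weight} gives \eqref{eq:flat}.
\end{proof}

\section{Tame germs}
A function $A(u,w)$ has a {\em Gevrey expansion of order $1/k$} if there are holomorphic functions $A_p(w)$ such that, for all $P$,
$$|A_P|\le C^{P+1}P^{P/k},\qquad\Big|A-\sum_{p<P}A_pu^p\Big|\le C^{P+1}P^{P/k}|u|^P .$$

\begin{lemma}\label{l:gev}
Let $A$ be such a function. Let $u$ be exact of level $j-1\geq1$, with $u^kX_j$ bounded. Then $A(u,w)$, where it is defined, is within $O(e^{-\e|X_j|})$ of an admissible function of level $j-1$ and precision $X_j$ with limit $A_0$.
\end{lemma}
\begin{proof}
Let $m\asymp X_j$ be a monomial, and let $i$ be the largest index occurring in it. For $v$ in a bounded set, put
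$$B=\sum_{p\le\e|m|}A_p(w)v^pm^{-p/k}.$$
For small $\e$, the terms with $p\le2\e|m|$ are $O(2^{-p})$. Freezing the range of summation on a small disc therefore gives (A2) at level $i$, with precision $m$. For fixed $P$, the terms with $p\ge P$ add up to $O(|m|^{-P/k})$, which gives (A3). So $B$ is admissible with precision $m$ at level $i$, hence at level $j-1$. Substitute $v=um^{1/k}$, which has a limit by Lemma \ref{l:lead}, and use the Gevrey estimate with $P=\lfloor\e|m|\rfloor+1$.
\end{proof}

We say that $f\in K_n$ is {\em split} if $f=\sum_{i\ge2}a_iX_i+v$, with $a_i\in\mathbb R$ and $v$ bounded. If the linear form has largest index $l$, it belongs to $K_{l-1}$.

\begin{proposition}\label{p:split}
Every $f\in K_n$ is split in some larger scale. Admissible functions remain admissible under the enlargement.
\end{proposition}
\begin{proof}
We can always put $X_0$ at the beginning of the scale. We can also insert, for $j\ge3$, a positive $g\in K_j$ with $X_j\prec g\prec X_{j+1}$ (with no upper bound if $j=n$). Indeed, the coefficients of old functions of level $j+1$ have precision $X_{j+1}\succ g$, so they are admissible at the level of $g$. In $\Pi_{j+1}$ we have $\Re g\ge\Re X_j$ and $|\arg g|\ge|\theta_j|$, so the domains and fringes of $X_{j+1}$ only shrink. Those of the higher levels do not change.

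We claim that if $f\in K_l$, $l\ge4$ and $1\prec f\prec X_l$, then $f-g\to0$ for some $g\in K_{l-1}$. The leading monomial of $f$ does not involve $X_l$, so $f=f_0^\pm+O(e^{-\e\Re X_l})$ in $F_l^\pm$. If $f_0^+-f_0^-$ had a leading monomial $m$, then $(f-f_0^-)/m$ would have different limits in the two fringes, against Lemma \ref{l:lind}. So this difference is flat, and Lemmas \ref{l:flat} and \ref{l:lind} give $f-f_0^+\to0$.

Form the holomorphic function $g=\tilde f_0^+-U$ on $D_{l-1}$, as after \eqref{eq:dbar}. Here $U$ is the Cauchy transform of a density $O(e^{-|z|})$, with $z=X_{l-1}$. Expanding the Cauchy kernel shows that $U$ has a Gevrey expansion of order $1$ in $1/z$. By Lemma \ref{l:gev}, $U$ is expandable, so $g$ is exact of level $l-1$. The definitions are symmetric under conjugation, so we may replace $g$ by $\frac12(g(z)+\overline{g(\bar z)})$. This proves the claim.

Now let $f\in K_n$. An unbounded element of $K_n$ is $\succ X_1$. As long as $f\asymp X_i$ for some $i$, subtract the multiple of $X_i$ equivalent to $f$. We end with a germ that is bounded or comparable to no $X_i$. In the second case, put two more logarithms at the beginning of the scale, and let $X_j$ be the last generator below this germ. Repeated use of the claim writes it as $\pm g+o(1)$ with $g\in K_j$ positive. Insert $g$.
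\end{proof}

A finite family of germs is {\em tame} if it lies in the field $K_n$ of some scale. When we say that a germ constructed from such a family is tame, we mean that it lies in the field of an enlargement of that scale. By Lemmas \ref{l:lead} and \ref{l:calc} and Proposition \ref{p:split}, tameness is preserved by field operations, by $\exp$ and $\log$, and by functions analytic at the limit point. A tame germ eventually has constant sign.

When we enlarge a scale we keep the name $X_l$ for the same germ, and level $l-1$ refers to the generator just below it. We shall use the following consequence of splitting.
\begin{quote}
(E) Let $f(z,v)$ be exact of level $l$. If $f(\cdot,v^0)$ is real and $O(X_l)$, and $f-f(\cdot,v^0)$ is bounded, then $e^f$ is exact of level $l$ after an enlargement.
\end{quote}

\section{Transitions through the vertices}\label{sec:trans}
Fix a vertex with system \eqref{eq:sys}. In case (H), apply a homothety that makes the non-linear terms very small on a large polydisc. Take $R$ large and $u_0=u(R)$. The {\em box} of the vertex is the part of $M$ where
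$$(u/u_0)^2+y_1^2\le1,\ |y_2|\le1\quad\text{in (H), (S)};\qquad u\le u_0,\ y_1^2+y_2^2\le1\quad\text{in (N)}.$$
As $s$ increases, the flow enters transversally through the face given by the first inequality and leaves transversally through the faces given by the second. A half-orbit contained in the box tends to the vertex.

Put $E_i(s)=\exp\int\Lambda_i\,ds$. For $R\le a\le b$, let
$$T=b-a,\qquad e_1=E_1(b)/E_1(a),\qquad e_2=E_2(a)/E_2(b).$$
In cases (H) and (S) we consider Shilnikov's boundary problem $y_1(a)=w_1$, $y_2(b)=w_2$ (see \cite{Shi}), that is,
\begin{equation}\label{eq:bvp}
\frac{y_1(s)}{E_1(s)}=\frac{w_1}{E_1(a)}+\int_a^s\frac{g_1}{E_1},\qquad
\frac{y_2(s)}{E_2(s)}=\frac{w_2}{E_2(b)}-\int_s^b\frac{g_2}{E_2}.
\end{equation}
For complex $|w_i|\le3/2$, contraction gives a unique solution with $|y_i|\le2$. It is uniformly close to the solution for $g=0$. Put $G(a,b,w)=(y_1(b),y_2(a))$. Taking $b=\infty$, we find that the solutions which stay in the box form the {\em stable surface} $y_2=\varphi(s,y_1)$, with $\varphi$ small and analytic. In case (H), $\varphi$ is analytic in $(u,y_1)$ also at $u=0$.

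In case (N) we take $a=R$, prescribe $y(b)=w$, integrate both components from $b$, and put $G=y(R)$.

\begin{proposition}\label{p:bvp}
Let $a,b$ be tame, with $T\to\infty$. In an enlarged scale, $G(a,b,w)$ is exact for $w$ near any $w^0$ with $|w_i^0|\le1$. In cases {\rm (H)} and {\rm (S)}, the germ $\varphi(a,w_1)$ is tame for all tame $a\ge R$ and $|w_1|\le1$.
\end{proposition}

\begin{proof}[Proof in case {\rm (H)}]
Treat $(u,y_1)$ as the stable variables of an autonomous system, with time $\tau=s-a$ and data $x=(u(a),w)$. Let $4\beta=\min(1,-\lambda_1,\lambda_2)$. For complex $T$ with $r=\Re T$, integrate along the broken line through $0$, $r/2$, $T-r/2$, $T$. Use the weight $\rho(\tau)=\exp(-\beta\min(\Re\tau,r-\Re\tau))$.

Over a time $\tau$, the linear propagators are $O((1+|\tau|)e^{-4\beta\Re\tau})$. So the integral operators send $O(\rho^2)$ to $O(\rho+|T|^2e^{-\beta r})$. This is $O(\rho)$ if $|T|^2\le e^{\beta r/2}$. The non-linear terms are small and of order two, so contraction applies. Thus $G=\sum G_\alpha(T)x^\alpha$ is bounded for $x$ in a fixed polydisc and $T$ in a region $\Re(T-C\log T)>C'$.

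Let $\Gamma$ be the additive semigroup generated by $0,1,-\lambda_1,\lambda_2$. Consider finite sums of terms $Q(\tau,T)e^{-\nu\tau-\nu'(T-\tau)}$, with $Q$ a polynomial and $\nu,\nu'\in\Gamma$. They are stable under products and under the integral operators. So each $G_\alpha$ is a finite sum $\sum_{\nu\in\Gamma}Q_{\alpha\nu}(T)e^{-\nu T}$, and $G$ is holomorphic.

Suppose that a product $L$ of factors $\partial_T+\nu'$, with $\nu'<\nu$, kills the terms of exponent less than $\nu$ in every $G_\alpha$. Cauchy's estimates, and the Phragm\'en-Lindel\"of principle in the variable $T-C\log T$, give
$$|LG_\alpha|\le C_\nu\sup|G_\alpha|\cdot|T|^{C\nu}e^{-\nu\Re T}$$
on a slightly smaller region. Hence $\deg Q_{\alpha\nu}\le C\nu$ for all $\alpha$. By induction, such an $L$ exists for every $\nu\in\Gamma$. Sum over $\alpha$ and invert $L$ by horizontal integration from $+\infty$. We obtain
$$G=\sum_{\nu'<\nu}Q_{\nu'}(T,x)e^{-\nu'T}+O(|T|^{C\nu}e^{-\nu\Re T}),$$
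with $Q_{\nu'}$ polynomial in $T$ and holomorphic in $x$.

Split the given $T$ as $T_0+v$, with $T_0\asymp X_l$ a linear form, and regard $v$ as a parameter near its limit. By the last formula, $G(T_0+v,x)$ is exact of level $l$. Now substitute the actual germs $v$ and $u(a)$. The assertion on $\varphi$ is clear.
\end{proof}

\begin{proof}[Proof in cases {\rm (S)} and {\rm (N)}]
{\em First step: complex end points.} Split $a$, $b$, $T^{1-1/2k}$ and $a^{1-1/2k}$. Let $T\asymp X_l$. Some lower generator is then comparable to $T^{1-1/2k}$, so $\Re T\ge C|T|^{1-1/2k}$ in $D_l$ for every $C$. The same holds for $a$ in $D_{l'}$ if $a\asymp X_{l'}$. We replace bounded remainders by parameters $v$ near their limits, and substitute them back at the end. There are two situations.

(I) $a\prec T$. Write $a=a_0+v_1$ and $b=b_0+v_2$, with $a_0,b_0$ linear forms. Join $a$ to $b$ as follows. First move $\Im s$ monotonically to $\Im b$, with $d\Re s=(1+|\Im s|)^{-1/2k}|d\Im s|$. This increases $\Re s$ by $O(|T|^{1-1/2k})$. Then move horizontally to the right.

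(II) $T\preceq a$. Write $T=T_0+v_1$. Split the germ $T_0u(a)\prec X_l$ as $h+v_2$, so that $u(a)=(h+v_2)/T_0$ is exact of level $l-1$. The function $T/a=Tu(a)^k$ has a limit close to a non-negative number, and $u(b)=u(a)(1+T/a)^{-1/k}$. Join $a$ to $b$ by a segment. Along it $|s|\ge\e|T|$ and $\arg s$ varies little. In the time $(s-a)/T$ the system is holomorphic in $(T,u(a))$, including at $u(a)=0$, where it is linear.

In both situations $u(b)$ satisfies the hypothesis of Lemma \ref{l:gev} with $j=l$. In (II), so does $u(a)$. By (E), we may assume that the quotients $E_i(b)/E_i(a)$ are exact of level $l$. In (I) this is because the $\Lambda_i$ are bounded. In (II), the logarithms of these quotients have derivatives $O(1)$ in $T$ and $O(T)$ in $u(a)$, while $u(a)$ varies by $O(1/T)$ with $v$. In (I) with $a\asymp X_{l'}$, we may likewise assume that the $E_i(a)$ are exact of level $l'$.

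On our paths $d\Re s\ge\frac12|s|^{-1/2k}|ds|$ and $\int|s|^{-2}|ds|=O(1/R)$. Hence
\begin{equation}\label{eq:mono}
d\log|E_i|=\lambda_i\big(1+O(R^{-1/2k})\big)\,d\Re s .
\end{equation}
Since $g=O(|s|^{-2})$, the integral equations remain a contraction along the paths. The paths vary continuously and the solution extends holomorphically near them. By uniqueness and the implicit function theorem, $G$ is bounded and holomorphic in $D_l$ and in the parameters. It remains to prove (A3).

{\em Second step: sectorial normalization.} Fix $N$. Let $\mathcal B$ be the Banach algebra of series $\sum h_\alpha\eta^\alpha$ in $\eta=(\eta_1,\eta_2)$, with norm $\sum|h_\alpha|3^{|\alpha|}$. In case (S) we work modulo $(\eta_1\eta_2)^N$ and keep only the $\alpha$ with $\min(\alpha_1,\alpha_2)<N$. Irrationality gives $|\alpha\cdot\lambda-\lambda_i|\ge\e_N(1+|\alpha|)$ unless $\eta^\alpha=\eta_i$. The change $y=H(s,\eta)=\eta+h(s,\eta)$ linearizes \eqref{eq:sys} in $\mathcal B$ if
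\begin{equation}\label{eq:hom}
h_{i\alpha}'+(\alpha\cdot\Lambda-\Lambda_i)h_{i\alpha}=[g_i(u,\eta+h)]_\alpha .
\end{equation}

Let $V^\pm=\{\pm\Im s+|\Re s|>R_N\}$, with $R_N$ large. On $V^+$, integrate each equation from infinity along a ray of direction $1+2i$ or $-1+2i$. Choose the ray according to the sign of $\alpha\cdot\lambda-\lambda_i$, so that the integrating factor has modulus at most one. As $g=O(|s|^{-2})$, this is a contraction on small holomorphic maps $V^+\to\mathcal B^2$. Its fixed point is $O(1/(\Im s+|\Re s|))$. Do the same on $V^-$, and for each branch of $u$. We obtain $2k$ maps $H$, whose domains cover a punctured $u$-disc. Write $H^\pm$ for the two that are defined on the positive axis.

The difference of two adjacent solutions satisfies \eqref{eq:hom} with the right side replaced by a linear operator of norm $O(|s|^{-2})$. It tends to zero along horizontal half-lines in the overlap. On such a half-line, integrate the decaying components from the initial point and the others from infinity. This operator is a contraction both for the supremum norm and for the norm with weight $e^{\e|\Re s|}$. So the difference is $O(e^{-\e|s|})$ in the part of the overlap within an angle $\pi/8$ of the real axis.

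The Ramis-Sibuya theorem \cite[Chapter XI]{HS} concerns bounded holomorphic functions on sectors that cover a punctured $u$-disc, with differences $O(e^{-\e/|u|^k})$. It states that they have a common Gevrey expansion of order $1/k$ on closed subsectors. It applies to the maps $H$, uniformly in $\eta$, and $A_0$ is the identity.

In case (N) there is no dependence on $N$, and we take $R>2R_N$. With $E=\operatorname{diag}(E_1,E_2)$, we have in $F_l^\pm$ and on the real axis
\begin{equation}\label{eq:node}
G=H^\pm\big(R,\,E(R)E(b)^{-1}H^\pm(b,\cdot)^{-1}(w)\big).
\end{equation}
This is expandable by Lemmas \ref{l:gev} and \ref{l:calc}. We continue with case (S).

{\em Third step: the end point $a$ in situation {\rm (I)}.} Let $J^\pm$ be the Taylor polynomial of $H^\pm$ of degree $N-1$ in $\eta_2$. We claim that $J^\pm(a,\eta)$ is exact of level $l-1$, for $|\eta_1|<2$.

The map $J^\pm(s,\eta_1,0)$ does not depend on $N$. It sends solutions of the linear system to true solutions tending to $0$, so it parameterizes the stable surface. We take $R>2R_1$. If $a$ is bounded, a bounded initial part of the path may lie outside $V^\pm$. We extend $H^\pm$ to that part, near $\eta_2=0$, by transporting it with the flow along these solutions. Then $J^\pm(a,\eta)$ is a holomorphic function of the parameters, and the claim holds.

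Let now $a\asymp X_{l'}$. For large real $s$ consider $S=(H^-)^{-1}\circ H^+$. It preserves $\eta_2=0$, so it maps the linear system to itself modulo $\eta_2^N$. Thus, for $\alpha_2<N$, the coefficient of $\eta^\alpha$ in $S_i-\eta_i$ is $c_{i\alpha}E_iE_1^{-\alpha_1}E_2^{-\alpha_2}$, with $c_{i\alpha}$ constant. This tends to $0$ as $s\to+\infty$, so $c_{i\alpha}=0$ unless $\alpha\cdot\lambda>\lambda_i$. Only finitely many terms remain. Hence
$$J^+\equiv H^-\circ S_N\pmod{\eta_2^N},$$
where $S_N$ is polynomial in $\eta$ and tends to the identity in $\{\Re s\ge|s|^{1-1/2k}\}$.

This formula continues $J^+(a,\eta)$ to the lower half of $D_{l'}$. By Lemmas \ref{l:gev} and \ref{l:calc}, the result is expandable in both fringes $F_{l'}^\pm$. So it is exact of level $l'<l$, and by symmetry so is $J^-(a,\eta)$. This argument does not involve $b$. Solving $J_1^+(a,\eta_1,0)=w_1$ by Lemma \ref{l:calc}, we also see that $\varphi(a,w_1)$ is tame.

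{\em Fourth step: the expansion.} In $F_l^\pm$, the path lies in the domain of one of the maps $H$, which is $H^\pm$ in situation (I). Put
$$\eta(s)=\big(x_1E_1(s)/E_1(a),\ x_2E_2(s)/E_2(b)\big).$$
By \eqref{eq:mono}, $\eta_1\eta_2=O(e^{-\beta\Re T})$ along the path, with $\beta>0$ independent of $N$. So $H(s,\eta(s))$ solves \eqref{eq:sys} up to an error $O(|s|^{-2}e^{-\beta N\Re T})$. The boundary conditions read
$$H_1(a,x_1,e_2x_2)=w_1,\qquad H_2(b,e_1x_1,x_2)=w_2 .$$
Replace $H(b,\cdot)$ by the function of Lemma \ref{l:gev}. Do the same with $H(a,\cdot)$ in (II), and replace it by $J^\pm(a,\cdot)$ in (I). In the fringe this costs $O(e^{-\beta N\Re T})$.

The equations are now expandable. Their limit is close to $x=w$ and is independent of $N$. By Lemma \ref{l:calc}, their solution $x$ is expandable on a polydisc independent of $N$. The same is true, up to the above error, of the end values of $H(s,\eta(s))$. Since \eqref{eq:bvp} is a contraction, these give $G$ up to $O(e^{-\beta N\Re T})$. As $N$ is arbitrary, $G$ is expandable.
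\end{proof}

A {\em tame arc} is a germ of curve in $M\setminus\partial M$, at $t=+\infty$, whose coordinates form a tame family.

\begin{proposition}\label{p:trans}
For either direction of the flow, consider a tame arc in an entrance face of a box. Either its orbits stay in the box for all large $t$, or they leave it for all large $t$ and their exit points form a tame arc.
\end{proposition}
\begin{proof}
We make two preliminary remarks. First, the flow over a bounded tame time preserves tame arcs, by analyticity. By transversality, so does the exit map when the time to the exit is bounded. It is therefore enough to reach a tame arc within a bounded time of the exit.

Second, if $\log E_i(s)=L+O(1)$ with $L$ tame, then $s$ is within $O(1)$ of a tame germ. Indeed, write $\log E_i=\lambda_is+\psi(s)$. In case (H), $\psi$ is constant. Otherwise $\psi$ preserves tameness and $\psi'=O(s^{-1/k})$. So, for unbounded $L$, finitely many iterations of $s\mapsto(L-\psi(s))/\lambda_i$ from $L/\lambda_i$ leave a bounded error.

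Consider cases (H) and (S). The difference $\Delta$ of two solutions on $[a,b]$ with $|y_i|\le2$ satisfies $\Delta'=(\Lambda+\mathcal M)\Delta$, with $\int\|\mathcal M\|\,ds$ small. In (S) this holds because $g=O(s^{-2})$. In (H), it holds because \eqref{eq:bvp} bounds $\int|y|\,ds$. Applying the integral equations to $\Delta/E_2$ and to $\Delta/E_1$, we get
\begin{equation}\label{eq:lip}
\Delta_1(a)=0\Rightarrow\Delta_2(a)=c\,e_2\Delta_2(b),\qquad
\Delta_2(b)=0\Rightarrow\Delta_1(b)=c\,e_1\Delta_1(a),
\end{equation}
with factors $c$ satisfying $|c-1|\le1/2$.

Let $s$ increase from a tame $(a,y(a))$. The germ $d=y_2(a)-\varphi(a,y_1(a))$ is tame. If $d=0$, the orbits stay in the box. Otherwise, comparison with the stable surface gives $e_2\asymp|d|$ at the exit time. So there is a tame $b\ge a$ that precedes the exit time by a bounded amount. We may assume $b-a\to\infty$. Near an accumulation value $w_2^0$ of $y_2(b)$, the function
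$$w_2\mapsto\big(G_2(a,b,y_1(a),w_2)-y_2(a)\big)/e_2$$
is exact. By \eqref{eq:lip} it is bounded, and its limit has a simple zero at $w_2^0$. Lemma \ref{l:calc} gives an exact zero, which equals $y_2(b)$ by \eqref{eq:lip}. Then $y_1(b)$ is tame too, by substitution in $G_1$.

Let $s$ decrease from a tame $(b,y(b))$. We may assume $b\to\infty$. Compare with the solution on $[R,b]$ with data $(0,y_2(b))$, whose first component is small. The germ $d=y_1(b)-G_1(R,b,0,y_2(b))$ is tame. At the exit time $a$, either $|y_1|\ge1/2$ or $u\ge u_0/2$. So \eqref{eq:lip} gives $e_1\asymp|d|+E_1(b)/E_1(R)$. We conclude as before, solving for $w_1$.

In case (N), for decreasing $s$ the exit point is $G$. For increasing $s$, put $x=H^+(R,\cdot)^{-1}(y(R))$. If $x=0$ the orbits stay in the box. Otherwise $\max_i|x_i|E_i\asymp1$ at the exit time, and we choose a tame $b$ as above. By \eqref{eq:node}, the exact function
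$$E(b)E(R)^{-1}\big(H^+(R,\cdot)^{-1}(G)-x\big)$$
equals $H^+(b,\cdot)^{-1}(w)-H^+(b,\cdot)^{-1}(y(b))$ on the real axis. It is bounded, and for $b\to\infty$ its limit has the form $w-w^0$. By Lemma \ref{l:calc}, $y(b)$ is tame.
\end{proof}

\section{Poincar\'e-Bendixson arguments}
Choose disjoint boxes for the vertices, and use the orientation of $\mathcal L$. Consider the points of $\partial M$ in the entrance faces of a box whose positive orbits stay in that box. We call the components of this set {\em thresholds}. Inspection of (H), (S) and (N) shows that a box has at most two thresholds, each a point or a compact arc. Every edge of $\omega(\gamma)$ meets the union of the thresholds exactly once.

Take thin semianalytic open neighborhoods $\Sigma_1,\dots,\Sigma_r$ of the thresholds in the entrance faces, inside a collar of $\partial M$. We choose these {\em sections} so that their closures are disjoint closed discs, each meeting $\partial M$ in an arc of its boundary. Since $\gamma$ meets the faces countably often, we may assume that it misses the frontiers of the sections. Let $z_1,z_2,\dots$ be the successive points of $\gamma$ in the sections. There are infinitely many, because $\omega(\gamma)$ contains an edge.

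The orbit of any point of $\omega(\gamma)$ in an exit face reaches a threshold in finite time. Near such a point, the first hit with $\bigcup\overline\Sigma_i$ is thus given by finitely many analytic holonomy maps, on semianalytic pieces. By compactness, there are finitely many restrictions $P_1,\dots,P_q$ of the first return map such that:
\begin{itemize}
\item Each $P_j$ maps an open subset of one $\Sigma_i\setminus\partial M$ into one section.
\item Each $P_j$ is the transition through a box, followed by an analytic holonomy map restricted to a relatively compact open semianalytic set.
\item For large $n$, the point $z_n$ is in the domain of some $P_j$.
\end{itemize}

\begin{lemma}\label{l:fin}
Fix indices $j_1,\dots,j_\ell$ and open semianalytic subsets $S_0,\dots,S_\ell$ of the sections. Consider the set of $z\in S_0\setminus\partial M$ such that $P_{j_i}\cdots P_{j_1}(z)$ is defined and lies in $S_i$ for all $i$. It has finitely many connected components.
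\end{lemma}
\begin{proof}
Call an open subset $A$ of the faces, disjoint from $\partial M$, {\em finite} if it has finitely many components and every tame arc is eventually inside or eventually outside $A$. Open semianalytic sets are finite.

Let $A$ be finite, and let $B$ be an open semianalytic set or the complement of a stable surface. The frontier of $B$ is a finite union of points and analytic arcs. These arcs have tame parameterizations on each side of each of their points and at their ends, by Puiseux's theorem or by Proposition \ref{p:bvp}. By compactness, they meet $A$ in finitely many intervals. Each new component created by cutting $A$ along them is adjacent to one of the two sides of one of these intervals. So $A\cap B$ is finite.

The transition through a box is a homeomorphism between the open entrance and exit faces, with $\partial M$ and the stable surface removed. By Proposition \ref{p:trans} for the reversed flow, it maps finite sets to finite sets. So do the holonomy maps. By induction, the last image of the set in the statement is finite, and it is homeomorphic to that set.
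\end{proof}

\begin{lemma}\label{l:trap}
Let $A,A'$ be disjoint open subsets of $\Sigma_i\setminus\partial M$, each of them semianalytic or the domain of some $P_j$. For fixed $\ell$, only finitely many $n$ satisfy
$$z_n\in A,\qquad z_{n+1},\dots,z_{n+\ell-1}\notin\Sigma_i,\qquad z_{n+\ell}\in A'.$$
\end{lemma}
\begin{proof}
Assume the contrary. Keep an infinite set of such $n$ for which the same maps $P_j$ are used, with composition $Q$, and for which each of $z_n,\dots,z_{n+\ell}$ converges. The limits lie in $\partial M$. Consider the set of $z\in A\cap Q^{-1}(A')$ such that $z$ and its $\ell$ successive images are within $1/m$ of these limits. By Lemma \ref{l:fin} it has finitely many components. So there are components $C_1\supset C_2\supset\cdots$, one for each $m$, each containing infinitely many of our $z_n$.

As $m\to\infty$, the orbit segments from $z\in C_m$ to $Q(z)$ tend uniformly to $\partial M$. This is clear for pieces of bounded duration. A long piece inside a box is close to the vertex and to the half-orbits of the limits of its two ends, which lie in $\partial M$.

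{\em The trap.} Join the $C_m$ successively by polygonal paths and erase the loops. We get a simple ray $c\subset C_1$ with a tail in each $C_m$. The rays $c\subset A$ and $Q(c)\subset A'$ are disjoint, and each ends at a point of the arc $\overline\Sigma_i\cap\partial M$. Join them by a simple arc $d\subset\Sigma_i\setminus\partial M$ that meets them only at its ends. The arc $d$, two tails of the rays and a possibly trivial arc of $\partial M$ bound an open disc $D\subset\Sigma_i\setminus\partial M$. This is the {\em door}. The {\em wall} $W$ is the union of the orbit segments from $c$ to $Q(c)$. It meets $\Sigma_i$ only in these two rays.

Let $\mathcal N\cong\mathbb S^2\times(0,1)$ be the interior of a collar of $\partial M$, so thin that it misses $d$ and the initial part of $W$. Then $(D\cup W)\cap\mathcal N$ is a piecewise smooth surface without boundary, closed in $\mathcal N$. Both $\partial D$ and $\partial W$ run along the two rays in opposite directions. So the surface has a co-orientation that agrees with the flow on $D$. By the Schoenflies theorem, the points of $D$ close enough to $\partial M$ lie in a single component $S$ of it. Since $\mathcal N$ is simply connected, $S$ separates it. Hence an orbit segment in $\mathcal N$ that avoids $W$ crosses $S$ at most once.

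{\em The contradiction.} The map $Q$ preserves the orientation of $\Sigma_i$, and $D$ lies on the left of one ray and on the right of the other. So for $z\notin c$ close to a point of the tail of $c$, exactly one of $z,Q(z)$ lies in $D$. For large $m$ and $z\in C_m\setminus c$, neither $z$ nor $Q(z)$ lies on $\partial D$. Every component of $C_m\setminus c$ is adjacent to $c$. Thus, for every $z\in C_m\setminus c$, exactly one of $z,Q(z)$ lies in $D$, and then it lies in $S$.

Take a late segment of $\gamma$ in $\mathcal N$ that contains two points $z_n\in C_m$ and their images under $Q$. Almost every nearby orbit segment avoids $W$, and such a segment crosses $S$ twice. This is impossible.
\end{proof}

\section{Accumulation on a single poly-cycle}
\begin{proof}[Proof of Theorem \ref{th:main}]
Blowing down contracts the new exceptional components to singular points and changes nothing elsewhere. It sends a poly-cycle followed by $\gamma$ to a point or to another such poly-cycle. So we may work with the coordinates of Lemma \ref{l:prep}.

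Among $r+1$ consecutive points $z_n$, two lie in the same section. So there are $\ell\le r$ and arbitrarily large $n$ with the following property: $z_n,\dots,z_{n+\ell-1}$ lie in distinct sections, and $z_{n+\ell}$ lies in the section of $z_n$. Two maps $P_j$ with values in different sections have disjoint domains. By Lemma \ref{l:trap}, if $n$ is large, then $z_{n+1}$ and $z_{n+\ell+1}$ lie in the same section. So the property passes from $n$ to $n+1$. Therefore $\gamma$ eventually visits $\ell$ distinct sections periodically.

The points of $\gamma$ in one of these sections converge. Otherwise some coordinate $x$ would have distinct lower and upper limits along them. Taking a value $x_0$ between these limits that is never attained, we would contradict Lemma \ref{l:trap} with $A=\{x<x_0\}$ and $A'=\{x>x_0\}$.

So $\omega(\gamma)$ meets each section at most once, and its edges correspond to those limit points that lie on thresholds. List the edges $\sigma_1,\dots,\sigma_n$ in the cyclic order of their sections. After passing near the threshold point of $\sigma_i$, the orbit approaches the end vertex $p_i$ of $\sigma_i$. Along any subsequence of convergent exit points, it then runs close to an edge leaving $p_i$, up to the threshold point of that edge. No other threshold limit comes in between, so this edge is $\sigma_{i+1}$. Thus $\omega(\gamma)$ is a poly-cycle followed by $\gamma$.

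If the vertices are hyperbolic, Lemma \ref{l:prep} needs no blow-up. Each vertex then occurs at most twice, since it has at most two thresholds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:absi}]
After any given blow-ups, apply (R1). The resulting singular points are absolutely isolated and non-nilpotent. By Lemma \ref{l:spec}, Theorem \ref{th:main} applies. Now blow down.
\end{proof}

\section{Poly-cycles with repeated vertices}
We prove Theorem \ref{th:ex}. In (a) we follow Belotto's idea \cite{Bel} of placing $\gamma$ on an invariant surface whose slices are circles.

(a) Color the faces of the graph $\Gamma$ black and white, alternately around each vertex. Up to a homeomorphism, $\Gamma=\{h=0\}$ for an analytic Morse function $h$ on $\mathbb S^2$ that is negative on the black faces. The black faces, joined through the vertices of $\Gamma$, form a connected graph. Choose a spanning tree of it, and an analytic function $\phi$ that is positive at the vertices used by the tree and negative at the others.

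On $M=\mathbb S^2\times[0,r_0)$ put $F=h-r\phi$. For small $r_0$ the surface $F=0$ is smooth, and its slice at each $r>0$ is a single circle. There is an analytic field $\Xi$ tangent to this surface with $\Xi r=-r$. Indeed, local solutions clearly exist away from the vertices. Near a vertex, the Morse lemma gives $F=xy-r\psi(r)$ with $\psi(0)\ne0$, and we take $-r\partial_r-(1+r\psi'/\psi)x\partial_x$. Cartan's Theorem B then gives a global solution.

Add $\e\Xi$ to the Hamiltonian field of $F$ on the spheres $r=\text{const}$. For small $\e>0$ the singular points are isolated, and those on $\Gamma$ are its vertices, which are hyperbolic. Inside $F=0$ they are saddles with separatrices in $\Gamma$. An orbit in the annulus $\{F=0,\ r>0\}$ has $r\to0$, so it runs along the boundary of the annulus, edge after edge. Its limit set is $\Gamma$.

(b) Consider the planar system
$$\dot x=y+y^3,\qquad\dot y=x-x^3+(a+bx^2)y .$$
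For $a=b=0$ it is Hamiltonian and has a figure eight through the origin. The Melnikov integral of a loop with respect to $b$ is the integral of $x^2$ over its interior, which is not zero. By the central symmetry, both loops persist along a curve $b=b(a)$. Take a small $a<0$ for which the eigenvalues of the saddle, the roots of $\mu^2-a\mu-1$, have irrational ratio. The trace is negative, so the figure eight attracts the nearby exterior orbits. The other singular points, $(\pm1,0)$, have non-real eigenvalues. Put
\begin{align*}
\xi={}&(yz^2+y^3)\partial_x+(xz^2-x^3+ayz^2+bx^2y)\partial_y\\
&-(x^2+y^2+z^2)^2(x\partial_x+y\partial_y+z\partial_z).
\end{align*}
In the $z$-charts of the blow-up we get the planar system together with $\dot z=-z^3(1+x^2+y^2)^2$. The equator has no singular point, since $x^4+y^4-bx^3y>0$ there.

The origin is absolutely isolated. Blowing up a point with non-real eigenvalues only reproduces its spectrum. Above the saddle, the singular points are origins of monomial charts. If $z=x_1^{n_1}x_2^{n_2}x_3^{n_3}$ in such a chart, with $n_i\ge0$, the only rational relation among the eigenvalues is $\sum n_i\mu_i=0$. So the eigenvalues are distinct, and the next blow-up again gives an invariant divisor with isolated singular points.

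Let $\gamma$ lie in $z>0$ over an exterior orbit attracted by the figure eight. Then $\Sec(\gamma)$ is that figure eight. In the time of the chart, $z\asymp t^{-1/2}$. The durations of the successive passages near the saddle grow geometrically, so at a passage near time $t$ the orbit comes within $e^{-\e t}$ of the axis. These passages take place alternately in two opposite sectors. Hence for every $m$, in the coordinates $(x/z^m,y/z^m,z)$, the orbit accumulates at the origin and on its four separatrices in $z=0$. Blow-ups of other singular points do not change a neighborhood of this point, so a vertex of degree four always remains. \qed

\end{document}
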